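\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\ov}{\mathit{ov}}
\newcommand{\Z}{\mathbb{Z}_3}

\title{A $2/3$-Approximation Algorithm for Maximum Compression with Reverse Complements and for Proper Path Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A DNA fragment may be read from either strand. For this reason the superstring problem that models fragment assembly allows every input string $s$ to be replaced by its reverse complement $s^*$ \cite{KM}. We are given a finite set $S$ of strings, and a \emph{superstring} is a string that contains $s$ or $s^*$ for each $s\in S$. Its \emph{compression} is the total length of the strings in $S$ minus its own length. The Maximum Compression Problem with Reverse Complements asks for a superstring of the largest compression. Everything below also applies when $s^*$ is the plain reversal of $s$, a variant introduced in 1992 by Jiang, Li and Du \cite{JLD}.

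For ordinary superstrings, Tarhio and Ukkonen \cite{TU} and Turner \cite{Tur} proved that the greedy algorithm attains half of the optimal compression. The better bounds come from the Maximum Asymmetric Traveling Salesman Problem (Max ATSP). In 1994 Kosaraju, Park and Stein \cite{KPS} obtained the ratio $\frac{38}{63}$. Kaplan, Lewenstein, Shafrir and Sviridenko \cite{KLSS} reached $\frac23$, and Paluch, Elbassioni and van Zuylen \cite{PEZ} gave a simpler algorithm with that ratio. In 2020 Paluch \cite{Pal} obtained $\frac7{10}$. These algorithms need a directed graph, so they do not apply once the orientation of each string is part of the solution. For this setting Fici, Kociumaka, Radoszewski, Rytter and Wale\'n \cite{FKRRW} proved in 2015 that the greedy algorithm has ratio exactly $\frac12$. To our knowledge no better guarantee has been found since, and the recent paper \cite{YS1} still relies on this one.

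{\bf Related work} The length of the superstring is a different measure of quality, which we do not study. For reverse complements it has recently been treated by Yamano and Shibuya \cite{YS1,YS2,YS3}. Karpinski and Schmied \cite{KS} showed that Max ATSP and ordinary maximum compression are NP-hard to approximate within a factor better than $\frac{203}{204}$. Finding a heavy Hamiltonian cycle or path through a prescribed perfect matching is a case of the genome scaffolding problem of Chateau and Giroudeau \cite{CG}. Here too we know of no ratio above $\frac12$.

{\bf Our results}
We give a deterministic $\frac23$-approximation algorithm for these problems, and in fact for a more general one.

A \emph{graph with ports} is a loopless multigraph $G=(V,E)$ with $m$ edges and nonnegative edge weights $w$. Every vertex has its own set of \emph{ports}, of any size, and each end of an edge is attached to one port of the corresponding vertex. A set of edges is \emph{proper} if no port is used by two of its edges. A \emph{proper path system} is a proper set that forms vertex-disjoint paths. Let $\opt$ be the maximum weight of a proper set that has degree at most two at every vertex and contains no two parallel edges. Then $\opt$ bounds the weight of every proper path system and, if $|V|\ge3$, of every proper Hamiltonian cycle.

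The algorithm has two stages. The first is described by the following theorem, proved in Section \ref{upper}.

\begin{theorem}\label{bound}
In time $O(m^2\log m)$ we can compute a simple graph $K$ on $V$ of maximum degree at most two and, for each edge $f=uv$ of $K$, two edges $f_u,f_v$ of $G$ between $u$ and $v$, such that:
\begin{enumerate}
\item[(a)] if distinct edges $f,g$ of $K$ meet at $v$, then $f_v$ and $g_v$ use different ports of $v$;
\item[(b)] for each edge $f=uv$ of $K$, either $f_u=f_v$, or $f_u$ and $f_v$ have no port in common;
\item[(c)] $\sum_{f=uv\in K}\big(w(f_u)+w(f_v)\big)\ge 2\,\opt$.
\end{enumerate}
\end{theorem}

Let $H$ be the multiset of all the edges $f_u,f_v$, where an edge is taken twice if $f_u=f_v$. The second stage divides $H$ into three solutions. It occupies Sections \ref{heavy} and \ref{cycles}.

\begin{theorem}\label{color}
If $K$ is a simple graph of maximum degree at most two and conditions (a) and (b) hold, then in linear time we can color $H$ with three colors so that every color class is a proper path system.
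\end{theorem}

The heaviest color class has weight at least $\frac13w(H)$, which gives our main result.

\begin{corollary}\label{main}
In a graph with ports, a proper path system of weight at least $\frac23\opt$ can be found in time $O(m^2\log m)$.
\end{corollary}

\begin{corollary}\label{apps}
Each of the following problems has a deterministic polynomial-time $\frac23$-approximation algorithm.
\begin{enumerate}
\item Maximum compression with reverse complements, or with reversals.
\item Given a complete graph with nonnegative weights and a perfect matching $M$, find a Hamiltonian cycle (or a Hamiltonian path) containing $M$ that maximizes the weight of its edges outside $M$.
\item Given an edge-colored multigraph with nonnegative weights, find a maximum weight collection of vertex-disjoint properly colored paths.
\end{enumerate}
\end{corollary}

The reductions are given in the Appendix, together with an example showing that $\frac23$ is the exact ratio of the algorithm. We do not reach the ratio $\frac7{10}$ known for the directed special case.

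The closest earlier algorithm is that of Paluch, Elbassioni and van Zuylen \cite{PEZ}. The idea of excluding $2$-cycles by letting the two halves of an edge be chosen separately is theirs, and so is the plan of splitting the result into three sets of paths. Matching gadgets that exclude short cycles only approximately were used earlier by Paluch, Mucha and M\k{a}dry \cite{PMM} for symmetric Max TSP.

Two steps of \cite{PEZ} depend on the graph being directed. First, two vertices of a digraph are joined by two opposite arcs, so each half of an arc can simply get half of its weight. In our setting two vertices are joined by an arbitrary matrix of edges, which share ports. Lemma \ref{halves} shows how to divide the weights in that case. Second, the three sets of paths in \cite{PEZ} are built from the two directions in which a cycle can be traversed, and a graph with ports has no such directions. We instead carry a permutation of the three colors around each cycle, and show that it can always be made to close up.

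\section{Upper bound}\label{upper}

The obvious relaxation is a maximum weight proper set of degree at most two. It may consist of $2$-cycles, and then breaking the cycles costs half of its weight. We therefore allow only one connection between two vertices, but let each of them choose the port of this connection on its own. The weight of a connection must then be a sum of two terms, one for each port. This sum must not underestimate any edge, and it must be attainable on average by edges of $G$.

\subsection{Dividing the weights between the ports}

Fix two adjacent vertices $u,v$. Let $B_{uv}$ be the bipartite multigraph formed by the edges between $u$ and $v$. Its nodes are the ports of $u$ and of $v$ that these edges use.

\begin{lemma}\label{halves}
We can compute a real number $h(p)$ and an edge $e(p)$ of $B_{uv}$ for each node $p$ of $B_{uv}$ so that:
\begin{enumerate}
\item[(i)] $h(p)+h(q)\ge w(e)$ for every edge $e$ of $B_{uv}$ with ends $p,q$;
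\item[(ii)] $e(p)$ joins $p$ to a node $q$ with $h(p)+h(q)=w(e(p))$ and $h(p)\le h(q)$.
\end{enumerate}
In particular, $w(e(p))\ge 2h(p)$.
\end{lemma}

\begin{proof}
We assign the values in steps. In each step, every edge $e$ that still has an unassigned end makes an \emph{offer}. The offer is $w(e)/2$ if both ends are unassigned, and $w(e)-h(q)$ if the end $q$ is already assigned. We take an edge $e$ with the largest offer $\lambda$. For each unassigned end $p$ of $e$ we put $h(p)=\lambda$ and $e(p)=e$.

The value $\lambda$ never increases from one step to the next. Indeed, an offer changes only when an edge $e'$ with two unassigned ends gets one of them assigned. Its old offer satisfied $w(e')/2\le\lambda$, so its new offer $w(e')-\lambda$ is at most $\lambda$.

The equality in (ii) holds by the definition of the offers. The other end $q$ of $e(p)$ was assigned in the same step as $p$ or earlier, so $h(p)\le h(q)$.

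For (i), take an edge $e$ with ends $p,q$, where $q$ was assigned no later than $p$. Consider the step in which $p$ was assigned. If $q$ was assigned in this step too, then $w(e)/2\le\lambda=h(p)=h(q)$. Otherwise $e$ offered $w(e)-h(q)\le\lambda=h(p)$.
\end{proof}

The values may be negative, which causes no difficulty. We apply the lemma to every pair of adjacent vertices, in total time $O(m^2)$, and write $h_{uv}=h_{vu}$ and $e_{uv}=e_{vu}$ for the results.

\subsection{Reserving the ports}

\begin{definition}
A {\bf reservation} consists of a simple graph $K$ on $V$ of maximum degree at most two, whose edges are called {\bf links}, and of two reserved ports for each link. A link $uv$ must join vertices adjacent in $G$. It reserves a port $p$ of $u$ and a port $q$ of $v$, both of them nodes of $B_{uv}$, and its value is $h_{uv}(p)+h_{uv}(q)$. No port may be reserved by two links. The value of the reservation is the sum of the values of its links.
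\end{definition}

The ports $p$ and $q$ do not have to be joined by an edge of $G$.

\begin{fact}\label{relax}
Some reservation has value at least $\opt$.
\end{fact}

\begin{proof}
Take a set of edges that attains $\opt$, and let each of its edges be a link reserving its own two ports. This is a reservation, and the bound follows from Lemma \ref{halves}(i).
\end{proof}

\begin{lemma}\label{matching}
A reservation of maximum value can be computed in time $O(m^2\log m)$.
\end{lemma}

\begin{proof}
Discard isolated vertices and unused ports. We build a graph $G'$ as follows.
\begin{itemize}
\item For each vertex $u$ there are two nodes $u^1,u^2$.
\item For each port $p$ of $u$ there are two nodes $p',p''$ and edges $p'p''$, $p''u^1$, $p''u^2$ of weight $0$.
\item For each pair of adjacent vertices $u,v$ there are two nodes $z_{uv},z_{vu}$, joined by an edge of weight $0$. For every port $p$ of $u$ that is a node of $B_{uv}$, there is an edge $z_{uv}p'$ of weight $h_{uv}(p)$. The node $z_{vu}$ is joined to the ports of $v$ in the same way.
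\end{itemize}
Call a matching of $G'$ \emph{full} if it covers all the nodes $p'$, $p''$ and $z_{uv}$.

In a full matching, either $z_{uv}$ is matched with $z_{vu}$, or these two nodes are matched with $p'$ and $q'$ for a port $p$ of $u$ and a port $q$ of $v$. In the second case we create a link $uv$ that reserves $p$ and $q$. Each port is reserved at most once. If a port $p$ of $u$ is reserved, then $p''$ is matched with $u^1$ or $u^2$, so at most two links meet at $u$. We obtain a reservation whose value is the weight of the matching. Conversely, every reservation arises in this way from a full matching.

Full matchings exist, since the empty reservation gives one. To find a heaviest one, we add a sufficiently large constant to each edge once for every end that must be covered, and compute a maximum weight matching. The graph $G'$ has $O(m)$ nodes and edges, so Gabow's algorithm \cite{Gab} takes time $O(m^2\log m)$.
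\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Compute a reservation of maximum value, and let $K$ be its graph. Consider a link $f=uv$ that reserves the port $p$ of $u$ and the port $q$ of $v$.

If some edge of weight $h_{uv}(p)+h_{uv}(q)$ joins $p$ and $q$, we take this edge as both $f_u$ and $f_v$.

Otherwise we put $f_u=e_{uv}(p)$ and $f_v=e_{uv}(q)$. By the equality in Lemma \ref{halves}(ii), neither of these edges joins $p$ and $q$. Thus $f_u$ uses $p$ and a port of $v$ other than $q$, while $f_v$ uses $q$ and a port of $u$ other than $p$. They have no port in common, which proves (b).

In both cases $f_u$ uses the port reserved at $u$, and $f_v$ uses the port reserved at $v$. This gives (a). In both cases we also have
\[
w(f_u)+w(f_v)\ge 2h_{uv}(p)+2h_{uv}(q).
\]
Summing over the links and using Fact \ref{relax}, we get (c).
\end{proof}

\section{Extracting heavy paths}\label{heavy}

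We turn to Theorem \ref{color}. We keep calling the edges of $K$ links. A link $f=uv$ is {\bf rigid} if $f_u=f_v$, and {\bf split} otherwise. The components of $K$ are paths and cycles of length at least three. They are vertex-disjoint, so we color each of them separately.

Fix a direction of traversal of a component, and let the link $f$ lead from $u$ to $v$. We describe the coloring of $f_u$ and $f_v$ by a bijection from the three colors to $\Z=\{0,1,2\}$. The image of a color is its {\bf state} on $f$:
\begin{itemize}
\item the color in state $0$ receives $f_v$,
\item the color in state $1$ receives $f_u$,
\item the color in state $2$ receives nothing, and we say that it {\bf skips} $f$.
\end{itemize}
Each color receives at most one edge from each link. Hence a color class is a proper path system provided that it uses no port twice and skips at least one link of every cycle of $K$.

Let $f=uv$ and $g=vz$ be consecutive links. We say that the vertex $v$ {\bf uses} a permutation $\pi$ of $\Z$ if the color in state $s$ on $f$ is in state $\pi(s)$ on $g$, for every $s$. The permutation $\pi$ is {\bf safe} at $v$ if no color then uses a port of $v$ twice. All arithmetic on states is modulo $3$.

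\begin{lemma}\label{safe}
Let $f=uv$ and $g=vz$ be consecutive links.
\begin{enumerate}
\item The permutation $s\mapsto s+1$ is safe at $v$.
\item If $f$ and $g$ are rigid, then every permutation is safe at $v$.
\item If $g$ is rigid, then $s\mapsto -s$ is safe at $v$.
\item If $f$ and $g$ are split, then $s\mapsto s+2$ or the identity is safe at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,x,b,y$ be the ports of $v$ used by $f_v,f_u,g_v,g_z$, respectively. By (a) we have $a\ne b$. A color that receives edges from both links uses the following two ports of $v$.
\[
\begin{array}{c|cccc}
\text{states on } f \text{ and } g & (0,1) & (0,0) & (1,1) & (1,0)\\ \hline
\text{ports} & a,b & a,y & x,b & x,y
\end{array}
\]
Under $s\mapsto s+1$ only the pair of states $(0,1)$ occurs, which proves 1. If both links are rigid, then $x=a$ and $y=b$, so every column shows the ports $a,b$. This proves 2. Under $s\mapsto-s$ only $(0,0)$ occurs, and $y=b$ when $g$ is rigid. This proves 3.

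Suppose that both links are split. By (b), $x\ne a$ and $y\ne b$. If $x\ne y$, we take $s\mapsto s+2$, under which only $(1,0)$ occurs. If $x=y$, then this port differs from both $a$ and $b$. We then take the identity, under which only $(0,0)$ and $(1,1)$ occur.
\end{proof}

We call $s\mapsto s+1$ the {\bf default} permutation. On a path of $K$ we choose the states on the first link arbitrarily and let every inner vertex use the default. On a cycle the states must return to their initial values, and every color must skip a link. The next lemma, proved in Section \ref{cycles}, says that both requirements can be met.

\begin{lemma}\label{close}
On every cycle of $K$ we can choose a safe permutation at each vertex so that their composition around the cycle is the identity, and so that in the resulting coloring every color skips at least one link of the cycle.
\end{lemma}

Given the permutations, we choose the states on one link arbitrarily and propagate them around the cycle. The choices in the proof of Lemma \ref{close} are explicit and take linear time. Theorem \ref{color} follows.

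\section{Closing the cycles}\label{cycles}

We start with two local conditions that force every color to skip a link.

\begin{fact}\label{skip}
Every color skips a link of the cycle in each of the following situations.
\begin{enumerate}
\item[(A)] Two consecutive vertices use the default.
\item[(B)] There are three consecutive links $t,g,t'$ such that the vertex between $t$ and $g$ uses the default, and the vertex between $g$ and $t'$ uses the default or $s\mapsto-s$.
\end{enumerate}
\end{fact}

\begin{proof}
In (A), the states of a color on three consecutive links are $s,s+1,s+2$, and one of them is $2$. In (B), the color in state $0$ on $g$ skips $t$, the color in state $1$ on $g$ skips $t'$, and the third color skips $g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{close}]
Let the cycle have length $\ell\ge3$. If all vertices use the default, the composition is $s\mapsto s+\ell$. When $\ell\equiv0\pmod 3$ this is the identity, and (A) holds. From now on assume that $\ell\not\equiv0\pmod3$, so that $\ell\ge4$. Vertices that are not mentioned below keep the default. Call a vertex {\bf loose} if both of its links are split.

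\medskip
{\it Case 1: two rigid links are consecutive.}
Their common vertex uses $s\mapsto s+1-\ell$, which is safe by Lemma \ref{safe}(2). The composition is the identity. The other $\ell-1\ge3$ vertices use the default, so (A) holds.

\medskip
{\it Case 2: there are at least two loose vertices.}
Choose two loose vertices $v,v'$. If $\ell=4$, choose them consecutive. This is possible, because if two opposite vertices of a $4$-cycle are loose, then all its links are split and all its vertices are loose.

By Lemma \ref{safe}(4), we may replace the default at $v$ by another translation, which changes the total shift by some $\delta\in\{1,-1\}$. In the same way $v'$ offers a change $\delta'\in\{1,-1\}$. We need a change of $-\ell$. If $\delta\equiv-\ell$ or $\delta'\equiv-\ell$, we make the replacement at one such vertex only. Otherwise $\delta\equiv\delta'\equiv\ell$. We then make both replacements, and the change is $2\ell\equiv-\ell$.

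The vertices other than $v,v'$ include two consecutive ones. For $\ell=4$ this follows from our choice. For $\ell\ge5$ it holds because at least three vertices lie on the two arcs between $v$ and $v'$. Hence (A) holds.

\medskip
{\it Case 3: no two rigid links are consecutive, and at most one vertex is loose.}
Let $r$ be the number of rigid links. Each vertex that is not loose is an end of exactly one rigid link. Therefore $\ell=2r$ or $\ell=2r+1$, and $r\ge2$. The links can be listed in order as
\[
g_0,\ t_1,\ g_1,\ t_2,\ \dots,\ t_r,\ g_r,
\]
where the $t_i$ are rigid and the $g_i$ are split. If $\ell=2r$, then $g_r=g_0$. If $\ell=2r+1$, then $g_r$ and $g_0$ meet at the loose vertex.

With the defaults, the passage from $g_{i-1}$ to $g_i$ acts on the states as $s\mapsto s+2$. To {\bf reflect at} $t_i$ means to use $s\mapsto-s$ at the vertex between $g_{i-1}$ and $t_i$. This is safe by Lemma \ref{safe}(3), and it turns the passage from $g_{i-1}$ to $g_i$ into $s\mapsto1-s$. We distinguish three subcases.
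\begin{itemize}
\item $\ell\equiv1$. Reflect at $t_1$ and $t_2$. The passage from $g_0$ to $g_2$ becomes the identity instead of $s\mapsto s+4$. The total shift is $\ell-4\equiv0$.
\item $\ell\equiv2$ and $r\ge3$. Reflect at $t_1$ and $t_3$. The passage from $g_0$ to $g_3$ becomes $s\mapsto1-\big((1-s)+2\big)=s+1$ instead of $s\mapsto s+6$. The total shift is $\ell-5\equiv0$.
\item $\ell\equiv2$ and $r=2$. Then $\ell=5$, and there is a loose vertex $v$. If $s\mapsto s+2$ is safe at $v$, we use it, and the total shift is $4+2\equiv0$. Otherwise the identity is safe at $v$ by Lemma \ref{safe}(4). We use it and reflect at $t_1$ and $t_2$. The passage from $g_0$ to $g_2$ is then the identity, and so is the whole composition.
\end{itemize}
In each subcase the links $t_1,g_1,t_2$ satisfy (B).
\end{proof}

\section*{Appendix}

{\bf Proof of Corollary \ref{apps}}

\medskip
{\it 1. Compression.}
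We use only that $s\mapsto s^*$ preserves lengths and satisfies $s^{**}=s$ and $(st)^*=t^*s^*$. Let $\ov(s,t)$ be the length of the longest suffix of $s$ that is a prefix of $t$. Then $\ov(s,t)=\ov(t^*,s^*)$.

As long as some $s\in S$ occurs in $t$ or in $t^*$ for another $t\in S$, delete $s$. This does not change the set of superstrings, and it lowers the compression of all of them by the same nonnegative amount. So it suffices to prove the ratio for the reduced set, which we again call $S=\{s_1,\dots,s_n\}$.

Write $s_i^{+}=s_i$ and $s_i^{-}=s_i^*$. The graph $G$ has vertices $1,\dots,n$, and the vertex $i$ has two ports $(i,+)$ and $(i,-)$. For $i\ne j$ and signs $\alpha,\beta$, we join $(i,\alpha)$ and $(j,\beta)$ by an edge of weight
\[
\ov\big(s_i^{\alpha},s_j^{-\beta}\big)=\ov\big(s_j^{\beta},s_i^{-\alpha}\big).
\]
A proper path that passes through $i$ enters by some port $(i,-\alpha)$ and leaves by $(i,\alpha)$, and we read this visit as the string $s_i^{\alpha}$. The orientations at the two ends of a path are determined in the same way by the one port used there. Thus proper paths correspond to sequences of oriented strings with distinct indices, and the weight of a path is the sum of the overlaps of consecutive strings.

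Given a proper path system, merge the strings along each path with these overlaps. Concatenate the results together with the strings that lie on no path. We get a superstring whose compression equals the weight of the system.

Conversely, take any superstring $z$ and fix one occurrence of $s_i$ or $s_i^*$ for each $i$. No occurrence contains another, so their starting positions are distinct and come in the same order as their ending positions. Let $t_1,\dots,t_n$ be the oriented strings in this order. The occurrence of $t_{k+1}$ ends at least $|t_{k+1}|-\ov(t_k,t_{k+1})$ positions after the end of the occurrence of $t_k$. Hence the compression of $z$ is at most $\sum_k\ov(t_k,t_{k+1})$. This is the weight of a proper Hamiltonian path of $G$, so it is at most $\opt$. The claim follows from Corollary \ref{main}.

\medskip
{\it 2. Tours through a matching.}
If $|M|\le2$, we solve the problem by enumeration. Otherwise we turn each edge of $M$ into a vertex of $G$, whose two ports are the ends of that edge. The edges outside $M$ become the edges of $G$. A Hamiltonian cycle or path that contains $M$ is alternating, so it gives a proper Hamiltonian cycle or path of $G$. Its weight outside $M$ is therefore at most $\opt$.

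A proper path system of $G$, together with $M$, forms disjoint alternating paths that cover all nodes and begin and end with edges of $M$. The input graph is complete and its weights are nonnegative. Hence these paths can be joined into a Hamiltonian cycle or path without losing weight.

\medskip
{\it 3. Properly colored paths.}
Give each vertex one port for each color that appears at it, and attach both ends of an edge to the ports of its color. The proper path systems are then exactly the collections of vertex-disjoint properly colored paths. \hfill$\Box$

\bigskip
\noindent{\bf A tight example}

\medskip
Take a path $v_1v_2\dots v_{3k}$ and add the chords $v_{3i-2}v_{3i}$ for $i=1,\dots,k$. Give every edge weight $1$, and give every end of an edge its own port. Each link then has value $1$. The edges $v_{3i}v_{3i+1}$ are bridges, so the only reservation of the maximum value $3k$ consists of the $k$ triangles. The algorithm returns $2k$ edges, whereas the original path is proper and has $3k-1$ edges. The ratio tends to $\frac23$.

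\begin{thebibliography}{99}

\bibitem{CG} A. Chateau, R. Giroudeau. A complexity and approximation framework for the maximization scaffolding problem. \emph{Theoretical Computer Science} 595, 2015.

\bibitem{FKRRW} G. Fici, T. Kociumaka, J. Radoszewski, W. Rytter, T. Wale\'n. On the greedy algorithm for the shortest common superstring problem with reversals. \emph{Information Processing Letters} 116, 2016. arXiv:1511.08431.

\bibitem{Gab} H. N. Gabow. Data structures for weighted matching and nearest common ancestors with linking. \emph{SODA} 1990.

\bibitem{JLD} T. Jiang, M. Li, D.-Z. Du. A note on shortest superstrings with flipping. \emph{Information Processing Letters} 44, 1992.

\bibitem{KLSS} H. Kaplan, M. Lewenstein, N. Shafrir, M. Sviridenko. Approximation algorithms for asymmetric TSP by decomposing directed regular multigraphs. \emph{Journal of the ACM} 52, 2005.

\bibitem{KS} M. Karpinski, R. Schmied. Improved lower bounds for the shortest superstring and related problems. arXiv:1111.5442.

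\bibitem{KM} J. D. Kececioglu, E. W. Myers. Combinatorial algorithms for DNA sequence assembly. \emph{Algorithmica} 13, 1995.

\bibitem{KPS} S. R. Kosaraju, J. K. Park, C. Stein. Long tours and short superstrings. \emph{FOCS} 1994.

\bibitem{Pal} K. Paluch. New approximation algorithms for maximum asymmetric traveling salesman and shortest superstring. arXiv:2005.10800.

\bibitem{PEZ} K. Paluch, K. Elbassioni, A. van Zuylen. Simpler approximation of the maximum asymmetric traveling salesman problem. \emph{STACS} 2012.

\bibitem{PMM} K. Paluch, M. Mucha, A. M\k{a}dry. A 7/9-approximation algorithm for the maximum traveling salesman problem. \emph{APPROX} 2009. arXiv:0812.5101.

\bibitem{TU} J. Tarhio, E. Ukkonen. A greedy approximation algorithm for constructing shortest common superstrings. \emph{Theoretical Computer Science} 57, 1988.

\bibitem{Tur} J. S. Turner. Approximation algorithms for the shortest common superstring problem. \emph{Information and Computation} 83, 1989.

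\bibitem{YS1} R. Yamano, T. Shibuya. Improved approximation ratios for the shortest common superstring problem with reverse complements. arXiv:2601.15814.

\bibitem{YS2} R. Yamano, T. Shibuya. Improved approximation algorithms and hardness results for shortest common superstring with reverse complements. arXiv:2603.26176.

\bibitem{YS3} R. Yamano, T. Shibuya. Tight cycle-cover inequalities and improved approximation for shortest common superstring with reverse complements. arXiv:2611.16573.

\end{thebibliography}

\end{document}
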